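\documentclass[a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\bins}{\textsc{BinTranslation}}
\newcommand{\peri}{\textsc{PerimeterTranslation}}
\newcommand{\vol}{\textsc{VolumeTranslation}}
\newcommand{\stack}{\textsc{Stack}}
\newcommand{\plank}{\textsc{PlankPack}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Online Packing of Convex Bodies to Minimize Volume or Perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online packing of $n$ convex bodies in $\R^3$. The pieces may be translated but not rotated, and each must be placed before the next one is revealed. Polylogarithmic competitive ratios were recently obtained for convex polygons in the plane. We show that they can also be achieved in space.

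For minimizing the perimeter (the sum of the side lengths) of the axis-parallel bounding box, we give a deterministic algorithm with competitive ratio $O(\log^{11}n)$. Packing the bounding cubes of the pieces gives only $O(n^{1/3})$. For packing pieces of small constant size into unit cubes, we get the ratio $O(\log^{28}n)$. Neither problem admits a constant ratio. For minimizing the volume of the bounding box, we show that the best ratio is $n^{2/3}$ up to a polylogarithmic factor.

The algorithms simply group pieces of similar shape and orientation. The main work is to prove that no packing can do much better. This follows from a Kakeya-type inequality: pairwise disjoint flat ribbons, no two of which are nearly translates of each other, need almost as much room as if they had been thickened to solid planks.
\end{abstract}

\section{Introduction}

Three-dimensional objects have to be packed wherever goods are stored, shipped or manufactured. In 3D printing, for example, many parts share one build chamber, and the orientation of a part is often prescribed because it affects its strength. When each object must be given its final position as soon as it arrives, the problem is \emph{online}.

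Abrahamsen and Beretta~\cite{AB} studied online packing of rectangles so as to minimize the area or the perimeter of their bounding box. They ended by asking what can be done for convex polygons when only translations are allowed, and they pointed out that such questions become harder in three dimensions. In the plane, it is now known that a constant competitive ratio is impossible~\cite{AABK} and that a polylogarithmic one is possible~\cite{TSP}.

In this paper, we treat the three-dimensional case. A \emph{piece} is a compact convex set in $\R^3$ with non-empty interior, and the pieces must be translated so that their interiors are disjoint. In \peri\ and \vol, the pieces can be placed anywhere, and the cost is the sum or the product, respectively, of the side lengths of their axis-parallel bounding box. In \bins, every piece fits in an axis-parallel cube of side $1/20$, the pieces must be placed in unit cubes, and the cost is the number of cubes used.

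\paragraph*{Competitive analysis}
Let $\OPT$ be the cost of an optimal offline packing. An algorithm has \emph{competitive ratio} $f(n)$ if its cost on every stream of $n$ pieces is at most $f(n)\cdot\OPT$. All algorithms are deterministic, and they are not told $n$. We write $\log n$ for $\log_2(n+1)$, and $A\lesssim B$ for $A=O(B)$ with an absolute constant.

\paragraph*{Results and structure of the paper}
In Section~\ref{sec:bins}, we give an $O(\log^{28}n)$-competitive algorithm for \bins. In Section~\ref{sec:box}, we use it to get the ratios $O(\log^{11}n)$ for \peri\ and $O(n^{2/3}\log^{13}n)$ for \vol. We also show that the first two problems have no constant ratio and that the exponent $2/3$ is optimal. We have not tried to optimize the powers of $\log n$. The results are listed in Table~\ref{tab}.

The difficulty lies in bounding $\OPT$ from below. The volume of the pieces is of no use for this, since very thin pieces can require a large container. Long and narrow flat pieces are the hardest. Two of them may cross at an arbitrarily small distance if they lie in nearly parallel planes, so they can be woven into intricate patterns. An online algorithm cannot hope to find such a pattern, and we must prove that weaving saves at most a polylogarithmic factor. This is Theorem~\ref{thm:ribbons}, which is proved in Section~\ref{sec:ribbons}.

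\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Measure} & \textbf{Lower bound} & \textbf{Upper bound}\\ \hline
Number of bins & $\Omega(\sqrt{\log n/\log\log n})$, Sec.~\ref{sec:binlower} & $O(\log^{28}n)$, Sec.~\ref{sec:alg}\\ \hline
Perimeter & Not constant, Sec.~\ref{sec:boxlower} & $O(\log^{11}n)$, Sec.~\ref{sec:peri}\\ \hline
Volume & $\Omega(n^{2/3})$, Sec.~\ref{sec:boxlower} & $O(n^{2/3}\log^{13}n)$, Sec.~\ref{sec:vol}\\ \hline
\end{tabular}
\caption{Competitive ratios in three dimensions. The first two lower bounds are derived from~\cite{AABK}.}
\label{tab}
\end{table}

\paragraph*{Related work}
Aamand, Abrahamsen, Beretta and Kleist~\cite{AABK} linked online packing of convex polygons to online sorting. They proved superconstant lower bounds and gave an $O(n^{0.59})$-competitive algorithm for strip packing. Azar, Panigrahi and Vardi~\cite{APV} obtained the ratio $O(\log^2n)$ for online sorting in linear space. Aamand, Abrahamsen, Bartlmae, Khan, Kleist and T\'oth~\cite{TSP} then achieved the ratios $O(\log^2n)$, $O(\log n)$ and $O(\sqrt n\log^2n)$ for strip, perimeter and area packing of convex polygons. The nested containers in Section~\ref{sec:stack} follow this line of work, and we do not regard them as new. Convexity is essential: for L-shapes, online bin packing has ratio $\Omega(n/\log n)$~\cite{GHK}. If rotations are allowed, convex bodies can be replaced by boxes in every dimension~\cite{LZ}.

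Offline, convex polygons can be packed by translation within a constant factor of the optimal area~\cite{ABK}. In space, constant factors are known for axis-parallel boxes and for convex polyhedra that may be rotated~\cite{AS}, and for unit disks under translation~\cite{ACPS}. A very recent preprint of Aamand, Abrahamsen and Bartlmae~\cite{AAB} announces a polylogarithmic approximation for packing convex polyhedra. We are not aware of an online counterpart. We do not use that work and have not compared its arguments with ours. Its lower bound on the optimum may overlap with Theorem~\ref{thm:ribbons}, and we claim no priority for the offline consequences of our results.

Theorem~\ref{thm:ribbons} resembles the Kakeya problem in $\R^3$, which was solved by Wang and Zahl~\cite{WZ}. Their estimates lose an arbitrarily small power of the scale, which is too much for our purpose, and we do not use them. Our proof builds on C\'ordoba's $L^2$ argument~\cite{Cor} and on the high--low method of Guth, Solomon and Wang~\cite{GSW}, used to force incidences as in Cohen, Pohoata and Zakharov~\cite{CPZ}. The greedy removal of dense clusters is similar in spirit to the factoring of convex sets in~\cite{WZ}.

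\section{The bin version}\label{sec:bins}

\subsection{Stacking slabs}\label{sec:stack}

A \emph{slab} of slope $(\alpha,\beta)$ and thickness $\gamma$ is a vertical translate of
\[
\{(q_1,q_2,y) : q_1,q_2\in[0,1],\ 0\le y-\alpha q_1-\beta q_2\le\gamma\}.
\]
Suppose we receive slabs with slopes in $[-2,2]^2$ and a common thickness $\gamma=2^{-h}\le1$. We pack them into copies of $[0,1]^2\times[0,5]$, called \emph{towers}. Any slab of thickness at most $1$ with such a slope fits in a tower. A \emph{cell} of side $r=2^{-j}$ is a half-open square of the grid $r\Z^2$ in the plane of slopes.

The algorithm \stack\ works as follows. Let $j_0$ be the smallest integer with $2^{j_0}\ge2h+3$. If $h\le j_0$, every slab gets its own tower. Otherwise, for $j_0\le j\le h$ and a cell $\omega$ of side $2^{-j}$, an \emph{$\omega$-container} is a slab whose slope is the lower left corner of $\omega$ and whose thickness is
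\[
t_j=2^{-j}\bigl(3+2(h-j)\bigr).
\]
An input slab is put in a new $\omega$-container, where $\omega$ is the cell of side $\gamma$ containing its slope. It fits since $t_h=3\gamma$.

For $j<h$, a container is split into two \emph{compartments} of thickness $t_j/2=t_{j+1}+2^{-j}$. If $\omega'$ is one of the four children of $\omega$, then an $\omega'$-container fits in a compartment of an $\omega$-container, because their linear functions differ by an amount between $0$ and $2^{-j}$ on $[0,1]^2$. We put each new $\omega'$-container in a free compartment of an $\omega$-container, opening a new $\omega$-container only if there is none. A new container on level $j_0$ has thickness at most $1$ and gets its own tower.

\begin{lemma}\label{lem:stack}
Suppose the stream has $m$ slabs, and their slopes meet $N_r$ cells of side $r$. Then \stack\ uses $O(h+1)\cdot\bigl(\gamma m+\sum_{\gamma<r\le1}rN_r\bigr)$ towers, where $r$ ranges over powers of two.
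\end{lemma}

\begin{proof}
We have $2^{j_0}=O(h+1)$, which settles the case $h\le j_0$. Otherwise, let $c_j$ be the number of containers on level $j$, so $c_h=m$. Each cell has at most one container with a free compartment. Hence $2^{-j}c_j\le2^{-j-1}c_{j+1}+2^{-j}N_{2^{-j}}$, and summing over $j$ bounds $c_{j_0}$ as claimed.
\end{proof}

\subsection{Algorithm for arbitrary pieces}\label{sec:alg}

We first approximate each piece by a parallelepiped, in a standard way.

\begin{lemma}\label{lem:plank}
For every piece $K$ we can name the axes $x,y,z$ and find $u,w,v\in[-1,1]$ and $a_K,b_K,c_K>0$ with the following properties. The number $a_K$ is the largest extent of $K$ along an axis, $b_K\le2a_K$, and $c_K\le2b_K$. Moreover, if $\Pi$ is spanned by $a_K(u,w,1)$, $b_K(1,v,0)$ and $c_K(0,1,0)$, then $K$ is contained in a translate of $\Pi$ and contains a translate of $\Pi/12$.
\end{lemma}

\begin{proof}
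Let $z$ be an axis of largest extent, and let $(u,w,1)$ be the direction of a chord from the bottom to the top of $K$. Project $K$ along this chord to the $xy$-plane. Let $x$ be the axis along which the projection has the larger extent $b_K$, and let $(1,v)$ be the direction of a chord realizing it. Projecting along $(1,v)$ to the $y$-axis gives an interval of length $c_K$. All claims but the last are now immediate.

In the basis spanning $\Pi$, the piece has chords $(1,0,0)$, $(*,1,0)$ and $(*,*,1)$, where each $*$ is in $[-1,1]$. By convexity, $K$ contains a translate of one third of the parallelepiped spanned by these chords. A vector with coordinates of absolute value at most $1/24$ is a combination of the chords with coefficients of absolute value at most $1/6$, which gives the last claim.
\end{proof}

We now describe the algorithm \plank. It is convenient to rescale so that the pieces fit in a unit cube and the bins have side $20$. Assume for the moment that we know a power of two $N\ge\max\{n,2\}$.

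Let $a,b,c$ be the smallest powers of two that are at least $1/N$ and at least $a_K,b_K,c_K$, respectively. The \emph{class} of $K$ consists of $(a,b,c)$ and the naming of the axes. There are $O(\log^3N)$ classes, and each has its own bins. Fix a class, scale by $1/(4a)$, and put $\delta=b/(4a)\le1/2$ and $\gamma=c/(4a)\le1$. Then $K$ fits in
\[
\{(uz+t,\ wz+vt+y,\ z) : 0\le z\le1,\ 0\le t\le\delta,\ 0\le y\le\gamma\}.
\]
We place it in three steps.
\begin{enumerate}
\item Let $\bar u=\delta\lfloor u/\delta\rfloor$. In the coordinates $q_1=z$ and $q_2=(x-\bar uz)/(2\delta)$, the piece fits in a slab of thickness $\gamma$ and slope
\[
(\alpha,\beta)=\bigl(w-v(u-\bar u),\ 2\delta v\bigr).
\]
We run one copy of \stack\ for each value of $\bar u$. Its towers are translates of $\{0\le z\le1,\ 0\le x-\bar uz\le2\delta,\ 0\le y\le5\}$, and we call them \emph{walls}.
\item In the coordinates $q_1=z$ and $q_2=y/5$, with $x$ as the vertical direction, a wall is a slab of slope $(\bar u,0)$ and thickness $2\delta$. We pack all the walls of the class with one more copy of \stack.
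\item Each tower of this last copy fits in a cube of side $5$, which is $20a$ in the original units. We put $a^{-3}$ such cubes in each bin.
\end{enumerate}
To remove the assumption on $N$, we give the $i$th piece to a copy of the algorithm that uses the smallest $N\ge i$ of the form $2^{2^k}$.

The analysis rests on the following theorem. Fix $0<r\le\delta\le1$. A \emph{ribbon} is a parallelogram
\[
\{(x_0+uz+t,\ y_0+wz+vt,\ z) : |z|\le1,\ |t|\le3\delta\},\qquad x_0,y_0,u,w,v\in[-1,1].
\]
We call $v$ its \emph{tilt}. For ribbons $R_i$ and $R_j$, write $\Delta u=u_j-u_i$, and likewise $\Delta w$ and $\Delta v$. They are \emph{similar} if
\[
|\Delta u|\le\delta,\qquad|\Delta v|\le r/\delta,\qquad\min\{|\Delta w-v_i\Delta u|,|\Delta w-v_j\Delta u|\}\le r .
\]
Up to constant factors, this says that a translate of one fits in the other thickened to thickness $r$.

\begin{theorem}\label{thm:ribbons}
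If $m$ ribbons are pairwise disjoint and no two of them are similar, then $m\delta r\lesssim\log^{22}(4/r)$.
\end{theorem}

\begin{theorem}\label{thm:bins}
Consider a stream of $n$ pieces that each fit in an axis-parallel unit cube. Let $V$ be the least volume of an axis-parallel box with all sides at least $1$ into which the pieces can be packed. Then \plank\ uses $O(V\log^{28}n)$ bins of side $20$, and never more than $n$.
\end{theorem}

\begin{proof}
Each piece opens at most one bin. It suffices to show that for a fixed $N$, each class uses $O(V\log^{25}N)$ bins, since we can then sum over the classes and over $N=2^{2^k}$.

Fix a class with $m$ pieces, and scale as above. The optimal box then has volume $V'=V/(4a)^3$ and sides at least $1/4$. Let $M_r$ be the number of pairs $(\bar u,\omega)$ such that $\omega$ is a cell of side $r$ containing the slope $(\alpha,\beta)$ of a piece with that value of $\bar u$. In step 2, the slopes lie on a segment and meet $O(1/r)$ cells of side $r$. As $\gamma,\delta\ge1/(4N)$, two applications of Lemma~\ref{lem:stack} show that the number of cubes in step 3 is
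\begin{equation}\label{eq:cubes}
O(\log^2N)\cdot\Bigl(1+\delta\gamma m+\sum_{\gamma<r\le1}\delta rM_r\Bigr).
\end{equation}
If one of $a,b,c$ equals $1/N$, then $mabc\lesssim1\le V$. Otherwise each piece has volume $\Omega(abc)$ by Lemma~\ref{lem:plank}. In both cases $\delta\gamma m\lesssim V'$. We claim that also $\delta rM_r\lesssim V'\log^{22}N$.

\medskip\noindent\textbf{Case (1)} [$r\ge\delta$]
There are $O(1/\delta)$ values of $\bar u$, and $|\beta|\le2\delta$. Hence $M_r\lesssim1/(\delta r)$.

\medskip\noindent\textbf{Case (2)} [$\gamma<r<\delta$]
Now $b\ge4/N$ and $a\ge2/N$, so $a_K>a/2$ and $b_K>b/2$. By Lemma~\ref{lem:plank}, the interior of each scaled piece contains a translate of
\[
\{(uz+t,\ wz+vt,\ z) : |z|\le1/200,\ |t|\le\delta/50\}.
\]
Choose one piece for each of the $M_r$ pairs. The pieces whose parameters $(u,w,v)$ are similar to those of a given piece have $O(1)$ values of $\bar u$. For each such value, their slopes $(\alpha,\beta)$ lie in a square of side $O(r)$. We can therefore keep $\Omega(M_r)$ of the chosen pieces so that no two are similar.

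Place these pieces as in the optimal packing, and cut space into a grid of cubes of side $1/200$. The optimal box meets $O(V')$ cubes. Each parallelogram crosses a full layer of the grid, and we assign it to the cube in which its center line meets the middle plane of that layer. When a cube is scaled to $[-1,1]^3$, the parallelograms assigned to it contain pairwise disjoint ribbons with the same $u,w,v$. By Theorem~\ref{thm:ribbons}, there are $O(\log^{22}N/(\delta r))$ of them, which proves the claim.

\medskip
Thus~\eqref{eq:cubes} is $O(V'\log^{25}N)$, and the class uses $1+a^3\cdot O(V'\log^{25}N)=O(V\log^{25}N)$ bins.
\end{proof}

Putting the bins of an optimal solution in a row shows that $V\le20^3\cdot\OPT$.

\begin{corollary}
\plank\ has competitive ratio $O(\log^{28}n)$ for \bins.
\end{corollary}

\subsection{Lower bound}\label{sec:binlower}

\begin{lemma}
Every algorithm for \bins\ has competitive ratio $\Omega(\sqrt{\log n/\log\log n})$.
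\end{lemma}

\begin{proof}
This bound holds for online translational packing of convex polygons of diameter at most $1/20$ into unit squares~\cite[Theorem~2]{AABK}. Replace each polygon $P$ by the prism $P\times[0,1/20]$, which does not increase the optimum. The interior of a placed prism meets one of the $39$ planes at heights $k/40$ in its bin. So each cube used for the prisms gives at most $39$ squares for the polygons.
\end{proof}

\section{The perimeter and volume versions}\label{sec:box}

Both algorithms work in \emph{phases}. In phase $p$, we run a new copy of \plank\ on suitably rescaled pieces. Its bins are arranged in an \emph{array} that grows from a fixed corner in the positive directions, such that for every $k$ the first $k^3$ bins form a $k\times k\times k$ block. If the phase uses $m_p$ bins, we put $k_p=\lceil m_p^{1/3}\rceil\lesssim n^{1/3}$.

\subsection{Algorithm to minimize perimeter}\label{sec:peri}

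Let $W$ be the largest extent along an axis of any piece so far, rounded up to a power of two. A new phase begins when $W$ changes. The pieces are scaled by $1/W$, so the bins have side $20W$. The corner of the new array is on the first axis, immediately after the previous array.

\begin{theorem}
This algorithm has competitive ratio $O(\log^{11}n)$ for \peri.
\end{theorem}

\begin{proof}
Let $W_p$ be the value of $W$ in phase $p$, so $W_p\le2\cdot\OPT$. The cost is $O(\sum_pk_pW_p)$. Theorem~\ref{thm:bins} applies with $V\lesssim(\OPT/W_p)^3$ and gives $k_pW_p\lesssim\OPT\cdot\log^{28/3}n$. There are $O(\log n)$ phases with $W_p\ge\OPT/n$. The remaining phases contribute a geometric sum of size $O(n^{1/3}\cdot\OPT/n)$.
\end{proof}

\subsection{Algorithm to minimize volume}\label{sec:vol}

For $i=1,2,3$, let $W_i$ be the largest extent along axis $i$ of any piece so far, rounded up to a power of two. A new phase begins when some $W_i$ changes, and we \emph{select} one such axis $i$. Each axis is scaled by its own $1/W_i$. The corner of the new array is on the selected axis, at the largest coordinate reached along that axis by the earlier arrays. The first array starts at the origin.

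\begin{theorem}
This algorithm has competitive ratio $O(n^{2/3}\log^{13}n)$ for \vol.
\end{theorem}

\begin{proof}
Let $W_i^p$ be the value of $W_i$ in phase $p$, and let $p_i$ be a phase maximizing $k_pW_i^p$. Side $i$ of the bounding box is at most $20k_{p_i}W_i^{p_i}$ plus the sum of $20k_pW_i^p$ over the phases that select axis $i$. In these phases the numbers $W_i^p$ are distinct powers of two, and $1\le k_p\le n$. So side $i$ is $O(k_{p_i}W_i^{p_i}\log n)$.

Let $p$ be the last of $p_1,p_2,p_3$. The $W_i$ never decrease, so the volume is
\[
O\bigl(\log^3n\cdot n^{2/3}\cdot k_pW_1^pW_2^pW_3^p\bigr).
\]
Side $i$ of the optimal box is at least $W_i^p/2$. Hence Theorem~\ref{thm:bins} applies to phase $p$ with $1\le V\le8\cdot\OPT/(W_1^pW_2^pW_3^p)$, and it gives $k_p\lesssim V\log^{28/3}n$.
\end{proof}

\subsection{Lower bounds}\label{sec:boxlower}

The first bound adapts an argument from~\cite{AB}.

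\begin{lemma}
Every algorithm for \vol\ has competitive ratio $\Omega(n^{2/3})$.
\end{lemma}

\begin{proof}
Give the algorithm $m=n-1$ unit cubes. The two longest sides of their bounding box have product at least $m^{2/3}$. Now give it an $m\times1\times1$ box that is long in the remaining direction. The cost is at least $m^{5/3}$, while $\OPT\le2m$.
\end{proof}

\begin{lemma}
No algorithm for \peri\ has a constant competitive ratio.
\end{lemma}

\begin{proof}
We use two results from~\cite{AABK}. Convex polygons of diameter and total area at most $1/10$ can be packed offline in the unit square by translation. In contrast, for no $\eta>0$ can all streams of diameter and total area at most $\eta$ be packed in it online.

Suppose the ratio is a constant $R$. Given a stream of the first kind, feed the algorithm the prisms $P\times[0,1]$. Then $\OPT\le3$, so all prisms are placed within distance $3R$ of the first. The interior of each meets one of $O(R)$ fixed horizontal planes. This packs the polygons online in $O(R)$ squares of side $O(R)$, and hence in one square of side $O(R^2)$. After scaling, this contradicts the second result.
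\end{proof}

\section{Packing ribbons}\label{sec:ribbons}

In this section we prove Theorem~\ref{thm:ribbons}. We fix a family as in the theorem, and $\F$ always denotes a subfamily. Put
\[
\rho=r/\delta,\qquad L=\log_2(4/r),\qquad\zeta=1/(100L).
\]

The idea is to count pairs of ribbons that pass within vertical distance $s$ of each other. By the Cauchy--Schwarz inequality, a large family has many such pairs. We show in Section~\ref{sec:energy} that there are only two ways to have many. Either the ribbons are concentrated in boxes of thickness at most $s$, or many pairs are \emph{flat}, meaning that one ribbon runs almost parallel to the plane of the other. We then choose $s$ to be the smallest thickness at which concentration occurs. At that thickness the ribbons form clusters with many different tilts, so only a small fraction of the pairs can be flat.

\subsection{Threads, balls and densities}

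The \emph{threads} of a ribbon are the segments obtained by fixing $t\in[-\delta,\delta]$ in its definition, and the thread with $t=0$ is its \emph{axis}. We give each ribbon mass $\delta r$, spread uniformly over its threads, and call this measure $\mu$. We must show that the total mass is $O(L^{22})$.

For lines $\ell,\ell'$ parametrized by $z$, let $(X(z),Y(z))$ be the position of $\ell'$ minus that of $\ell$. For $v_0\in\R$ and $\rho\le\eps\le1$, define
\[
d_{v_0,\eps}(\ell,\ell')=\max_{|z|\le1}\ \max\{\eps|X(z)|,\ |Y(z)-v_0X(z)|\}.
\]
A ball for this distance is said to have \emph{shape} $(v_0,\eps)$. A ball of radius $\sigma$ consists of the lines in a box with cross-section of area $4\sigma^2/\eps$. The \emph{density} of $\F$ in the ball is $\eps/\sigma^2$ times the mass of the threads of $\F$ that belong to it. We use three immediate facts.
\begin{itemize}
\item[(B1)] For $\lambda\ge1$, a ball of radius $\lambda\sigma$ is covered by $O(\lambda^4)$ balls of the same shape and radius $\sigma$.
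\item[(B2)] Changing $v_0$ by $O(\eps)$ changes $d_{v_0,\eps}$ by at most a constant factor.
\item[(B3)] If a ribbon has tilt $v_0+O(\eps)$, its threads are at distance $O(\eps\delta)$ from each other.
\end{itemize}

\begin{lemma}\label{lem:count}
\begin{itemize}
\item[(a)] For any $u_0,w_0,v_0$, only $O(1)$ ribbons satisfy $|u-u_0|\lesssim\delta$, $|v-v_0|\lesssim\rho$ and $|w-w_0-v_0(u-u_0)|\lesssim r$.
\item[(b)] Take a ball of shape $(v_0,\eps)$ and radius $\sigma\ge\eps\delta$, and an interval of length $O(\rho)$ within distance $O(\eps)$ of $v_0$. The ribbons with tilt in the interval and a thread in the ball have total mass $O(\sigma^2/\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
The set of parameters in (a) splits into $O(1)$ parts in which any two ribbons are similar. For (b), we may assume by (B2) that $v_0$ is in the interval. Then $(u,w-v_0u)$ lies in a rectangle of size $O(\sigma/\eps)\times O(\sigma)$. We cover it by $O(\sigma^2/(\eps\delta r))$ rectangles of size $\delta\times r$ and apply (a).
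\end{proof}

In particular, taking $\eps=1$ and $O(1/\rho)$ intervals shows that there are $O(r^{-2})$ ribbons. Disjointness is used only through the next lemma.

\begin{lemma}\label{lem:touch}
Suppose threads of $R_i$ and $R_j$ satisfy $X(z_0)=0$ and $|Y(z_0)|\le g$ for some $|z_0|\le1/2$. Then
\[
|\Delta v|\le g/\delta\qquad\text{and}\qquad|\Delta w-v_i\Delta u|\le3(g/\delta)\max\{\delta,|\Delta u|\}.
\]
\end{lemma}

\begin{proof}
Assume $i\ne j$. Each ribbon is the graph of an affine function $y=f_i(x,z)$ over its projection to the $xz$-plane. The function $f_j-f_i$ has constant sign on the intersection of the two projections, and its absolute value at the given point is at most $g$. On a segment in the intersection that is centered at this point, it therefore changes by at most $g$ from the center to an end.

We can move by $\pm(\delta,0)$, and by $\pm\vartheta(u_i,1)$ with $\vartheta=\min\{1/2,\delta/|\Delta u|\}$. This gives $\delta|\Delta v|\le g$ and $\vartheta|\Delta w-v_j\Delta u|\le g$, and the lemma follows.
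\end{proof}

The \emph{aligned density} of $\F$ in a ball of shape $(v_0,\eps)$ is the density of those ribbons of $\F$ whose tilt satisfies $|v-v_0|\le\eps$.

\begin{lemma}\label{lem:base}
The aligned density in a ball of shape $(v_0,\eps)$ and radius $\eps\delta$ is $O(1)$.
\end{lemma}

\begin{proof}
Consider the ribbons that contribute. Any two have $|\Delta u|\lesssim\delta$. Their threads meet the plane $z=0$ in segments, and we thicken each segment vertically by $\pm r$. This gives parallelograms of area $4\delta r$ in a region of area $O(\eps\delta^2)$. By Lemma~\ref{lem:touch} with $g=2r$ and Lemma~\ref{lem:count}(a), each point is covered $O(1)$ times. So the total mass is $O(\eps\delta^2)$.
\end{proof}

\subsection{Counting near crossings}\label{sec:energy}

Given $\F$, let $\nu_{x,z}$ be the measure on $\R$ with an atom of weight $r/2$ at the $y$-coordinate of each thread of $\F$ that passes over $(x,z)$. With $\Lambda_s(y)=s^{-1}(1+|y|/s)^{-6}$, define the \emph{energy}
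\[
E(Z,s)=\int_{-Z}^{Z}\int_\R\iint\Lambda_s(y-y')\,d\nu_{x,z}(y)\,d\nu_{x,z}(y')\,dx\,dz .
\]
Suppose that for each $z$, the threads have their $x$-coordinates in an interval of length $W$, and that each $\nu_{x,z}$ is supported in an interval of length $H\gtrsim s$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:CS}
E(1/4,s)\gtrsim\mu(\F)^2/(WH).
\end{equation}

The energy is a sum over ordered pairs $(R_i,R_j)$. If $\Delta u\ne0$, then for threads $\ell$ of $R_i$ and $\ell'$ of $R_j$, there is a unique \emph{crossing time} $z^*\in\R$ with $X(z^*)=0$. We call $Y^*=Y(z^*)$ their \emph{gap}. By a change of variables, the pair contributes
\begin{equation}\label{eq:pair}
\iint_{|z^*|\le Z}\frac{\Lambda_s(Y^*)}{|\Delta u|}\,d\mu(\ell)\,d\mu(\ell').
\end{equation}
Given $\eps$ and $s$, the ordered pair is \emph{flat} if $\Delta u\ne0$ and $\theta=\Delta w/\Delta u$ satisfies $|\theta-v_i|\le8\eps$. It is \emph{fast} if $\eps|\Delta u|>s$. Let $E^\flat(Z,s)$ be the contribution to $E(Z,s)$ of the pairs that are both flat and fast.

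\begin{lemma}\label{lem:energy}
Let $\rho\le\eps\le1$, $\eps\delta\le s\le4$ and $1/4\le Z\le2/5$. Suppose that for each $R_i\in\F$, the density of $\F$ is at most $D$ in every ball of shape $(v_i,\eps)$ and radius $\sigma\in[\eps\delta,s]$. Then
\[
E(Z,s)\lesssim L^9D\,\mu(\F)+L^2E^\flat(Z+2\zeta,s).
\]
\end{lemma}

\begin{proof}
Put $s_0=\eps\delta$. For threads $\ell$ of $R_i$ and $\ell'$ of $R_j$, write $d=d_{v_i,\eps}(\ell,\ell')$ and
\[
\Phi(\ell,\ell')=\sum_\sigma\frac{\eps}{\sigma^2}\Bigl(1+\frac d\sigma\Bigr)^{-6},
\]
where $\sigma$ runs over the $O(L)$ numbers $s_0,2s_0,4s_0,\ldots$ that are at most $s$. By (B1),
\begin{equation}\label{eq:Phi}
\iint\Phi\,d\mu\,d\mu\lesssim LD\,\mu(\F).
\end{equation}

\medskip\noindent\textbf{Step (1)} [\emph{Cutoffs}]
Choose a smooth function $\chi\ge0$ that is $1$ on $[-Z,Z]$, is supported in $[-Z-\zeta,Z+\zeta]$, and has $|\chi^{(k)}|\lesssim L^k$ for $k\le6$. Fix a smooth $P\colon\R\to[0,1]$ that is $1$ on $[-3,3]$ and is supported in $[-4,4]$. Put $P_i(\lambda)=P((\lambda-v_i)/\eps)$ and $Q_{ij}=P_i(1-P_j/2)$, so that
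\begin{equation}\label{eq:Q}
(1-P_i)(1-P_j)=1-Q_{ij}-Q_{ji}.
\end{equation}
Fourier transforms are taken with the kernel $e^{-2\pi i\eta y}$. Fix a nonzero even real smooth function supported in $[-1/2,1/2]$ whose Fourier transform vanishes to order $10$ at $0$. Let $\psi\ge0$ be the square of this transform, normalized so that $\kappa(\eta)=\int_{|\eta|}^\infty\psi(t)\,dt/t$ has $\kappa(0)=1$. Then $\kappa$ is a positive Schwartz function. Since $\kappa'(\eta)=-\psi(\eta)/\eta$, it is the transform of a function $k$ supported in $[-1,1]$. We write $k_\sigma(y)=k(y/\sigma)/\sigma$, and we have
\begin{equation}\label{eq:LP}
\kappa(s_0\eta)-\kappa(s\eta)=\int_{s_0}^s\psi(\sigma\eta)\,\frac{d\sigma}\sigma\ge0.
\end{equation}

Define $\mathcal E(\sigma)$ like $E$, but with $k_\sigma$ in place of $\Lambda_s$ and with the weight $\chi(z)$ in place of the restriction $|z|\le Z$. We claim that $E(Z,s)\lesssim\mathcal E(s)$. Indeed, $\kappa(\eta)\gtrsim\max\{0,1-|\eta|\}$, and the latter is the transform of the nonnegative function $(\sin\pi y/(\pi y))^2$. So for a finite positive measure $\nu$ and a partition of $\R$ into intervals $I$ of length $s/2$,
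\[
\iint k_s(y-y')\,d\nu\,d\nu\gtrsim\frac1s\sum_I\nu(I)^2\gtrsim\iint\Lambda_s(y-y')\,d\nu\,d\nu .
\]

\medskip\noindent\textbf{Step (2)} [\emph{Positivity}]
Let $F_{i,z}(\xi,\eta)$ be the Fourier transform in $(x,y)$ of the mass of $R_i$ in the plane at height $z$. We remove from each ribbon the frequencies that are nearly perpendicular to its cross-section. With $\lambda=-\xi/\eta$, \eqref{eq:LP} gives
\[
0\le\int\chi(z)\iint\Bigl|\sum_{R_i\in\F}(1-P_i(\lambda))F_{i,z}(\xi,\eta)\Bigr|^2\bigl(\kappa(s_0\eta)-\kappa(s\eta)\bigr)\,d\xi\,d\eta\,dz .
\]
The integral converges since $F_{i,z}$ is square integrable in $\xi$, uniformly in $\eta$. Expanding with~\eqref{eq:Q} and using Plancherel's theorem, we get
\begin{equation}\label{eq:pos}
\mathcal E(s)\le\mathcal E(s_0)-2\iint\int_{s_0}^sI_\sigma(\ell,\ell')\,\frac{d\sigma}\sigma\,d\mu(\ell)\,d\mu(\ell').
\end{equation}
Here, for threads $\ell$ of $R_i$ and $\ell'$ of $R_j$,
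\[
I_\sigma=\int\chi(z)\,G_\sigma(X(z),Y(z))\,dz,\qquad\widehat{G_\sigma}(\xi,\eta)=Q_{ij}(-\xi/\eta)\,\psi(\sigma\eta).
\]

\medskip\noindent\textbf{Step (3)} [\emph{One pair on one scale}]
Put $S=\eps|\Delta u|$ and
\[
p(z)=\frac1\sigma\bigl(\eps X(z),\ Y(z)-v_iX(z)\bigr)=p_0+zq .
\]
Then $|q_1|=S/\sigma$, and $|p_0|+|q|$ is within a constant factor of $d/\sigma$. A change of variables gives $G_\sigma(X,Y)=(\eps/\sigma^2)G(p)$, where
\[
\widehat G(\xi,\eta)=Q_{ij}(v_i-\eps\xi/\eta)\,\psi(\eta).
\]
This function is supported in the cone $|\xi|\le4|\eta|$, and $\psi$ vanishes to order $20$ at $0$. Its derivatives of order at most $10$ are therefore continuous with bounded integrals, uniformly in $i$ and $j$. So $|G(p)|\lesssim(1+|p|)^{-10}$.

Suppose first that the pair is not flat, or that $\sigma\ge S$. We claim that
\begin{equation}\label{eq:steep}
|I_\sigma|\lesssim L^6\,\frac\eps{\sigma^2}\Bigl(1+\frac d\sigma\Bigr)^{-6}.
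\end{equation}
If $|p_0|\ge2|q|$ or $|q|\le10$, this follows from the decay of $G$. A flat pair with $\sigma\ge S$ has $|q|\le9$. So in the remaining case the pair is not flat, which means that $|q_2|>8|q_1|$, and we have $|q|\gtrsim1+d/\sigma$. On the support of $\widehat G$ we then have $|\xi q_1+\eta q_2|\gtrsim|\eta||q|$. Since $|\widehat\chi(y)|\lesssim L^6|y|^{-6}$,
\[
|I_\sigma|\le\frac\eps{\sigma^2}\iint|\widehat G(\xi,\eta)|\,|\widehat\chi(\xi q_1+\eta q_2)|\,d\xi\,d\eta\lesssim L^6\frac\eps{\sigma^2}|q|^{-6},
\]
as claimed.

Suppose next that the pair is flat and $\sigma<S$. Let $e$ be the distance from $z^*$ to the support of $\chi$. Flatness gives $|p(z)|\gtrsim(|Y^*|+S|z-z^*|)/\sigma$. The difference $\chi(z)-\chi(z^*)$ is $O(L|z-z^*|)$, and it vanishes if $|z-z^*|<e$. Replacing $\chi(z)$ by $\chi(z^*)$ and using the Fourier slice theorem for the integral of $G_\sigma$ along the whole line, we obtain
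\begin{equation}\label{eq:flat}
I_\sigma=\frac{\chi(z^*)\,Q_{ij}(\theta)}{|\Delta u|}\cdot\frac{\check\psi(Y^*/\sigma)}\sigma+O\Bigl(L\,\frac\eps{S^2}\Bigl(1+\frac{|Y^*|+Se}\sigma\Bigr)^{-6}\Bigr),
\end{equation}
where $\check\psi$ is the inverse transform of $\psi$.

\medskip\noindent\textbf{Step (4)} [\emph{One pair on all scales}]
For $\Delta u\ne0$, put $n_\sigma=\chi(z^*)k_\sigma(Y^*)/|\Delta u|$. Consider a flat pair with $S\ge s_0$, that is, $|\Delta u|\ge\delta$, and let $s_1=\min\{s,S\}$. By~\eqref{eq:LP}, the main term of~\eqref{eq:flat} integrates over $[s_0,s_1]$ against $d\sigma/\sigma$ to $Q_{ij}(\theta)(n_{s_0}-n_{s_1})$. Both $n_{s_1}$ and the integrated error term are $O(L^2\Gamma)$, where
\[
\Gamma=\frac\eps{Ss_1}\Bigl(1+\frac{|Y^*|+Se}{s_1}\Bigr)^{-6}.
\]
Flatness also gives $d\lesssim|Y^*|+S(1+e)$. There are three possibilities.
\begin{itemize}
\item If $S\le s$, then $\Gamma\lesssim(\eps/S^2)(1+d/S)^{-6}\lesssim\Phi$.
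\item If $S>s$ and $e\ge\zeta$, then $d\lesssim L(|Y^*|+Se)$, so $\Gamma\lesssim L^6(\eps/s^2)(1+d/s)^{-6}\lesssim L^6\Phi$.
\item If $S>s$ and $e<\zeta$, then the pair is fast, $|z^*|\le Z+2\zeta$, and $\Gamma\le\Lambda_s(Y^*)/|\Delta u|$.
\end{itemize}
All other pairs and scales are covered by~\eqref{eq:steep}, and $Q_{ij}(\theta)=0$ if the pair is not flat. Inserting this in~\eqref{eq:pos} and using~\eqref{eq:pair} and~\eqref{eq:Phi}, we get
\[
\mathcal E(s)\le\mathcal E(s_0)-2\iint_{|\Delta u|\ge\delta}Q_{ij}(\theta)\,n_{s_0}\,d\mu\,d\mu+O\bigl(L^9D\,\mu(\F)+L^2E^\flat(Z+2\zeta,s)\bigr).
\]

\medskip\noindent\textbf{Step (5)} [\emph{The finest scale}]
It remains to bound the first two terms on the right. By symmetry and~\eqref{eq:Q}, the pairs with $|\Delta u|\ge\delta$ contribute
\[
\iint_{|\Delta u|\ge\delta}(1-P_i(\theta))(1-P_j(\theta))\,n_{s_0}\,d\mu\,d\mu
\]
to them. This is zero: if $n_{s_0}\ne0$, then Lemma~\ref{lem:touch} with $g=s_0$ gives $|\theta-v_i|\le3\eps$, so $P_i(\theta)=1$.

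Finally, consider a pair with $|\Delta u|<\delta$, possibly with $i=j$. It contributes $O(r^2\delta/s_0)=O((\delta r)^2\eps/s_0^2)$ to $\mathcal E(s_0)$. If the contribution is nonzero, then Lemma~\ref{lem:touch} and (B3) show that $d\lesssim s_0$ for all threads of the two ribbons. So these pairs contribute $O(\iint\Phi\,d\mu\,d\mu)$ in total, and~\eqref{eq:Phi} finishes the proof.
\end{proof}

\subsection{From aligned densities to all densities}

The hypothesis of Lemma~\ref{lem:energy} concerns ribbons of all tilts, whereas our clusters will be aligned. We say that $\F$ is \emph{$(T,s)$-light} if its aligned density is at most $T$ in every ball of shape $(v_0,\eps)$ and radius $\sigma$, for all $v_0$, all $\eps\in[\rho,1]$ and all $\sigma\in[\eps\delta,s]$.

\begin{lemma}\label{lem:light}
Let $\F$ be $(T,s)$-light, with $T\ge1$ and $r\le s\le4$. Then its density is $O(L^{10}T)$ in every ball of shape $(v_0,\rho)$ with $|v_0|\le1$ and radius $\sigma\in[r,s]$.
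\end{lemma}

\begin{proof}
The ribbons with $|v-v_0|\le16\rho$ have density $O(1)$ by Lemma~\ref{lem:count}(b). The others fall in $O(L)$ ranges $\tau<|v-v_0|\le2\tau$, where $16\rho\le\tau<2$. Fix a range, and let $\G$ consist of the ribbons of $\F$ in that range that have a thread in the ball. We apply Lemma~\ref{lem:energy} to $\G$ with $\eps=\tau/16$, and with $s'=\max\{\sigma,\eps\delta\}$ in place of $s$.

All tilts in $\G$ are within $O(\eps)$ of each other. So by (B1), (B2) and lightness, we can take $D=O(T)$. If $s'>s$, then $s'=\eps\delta$, and we use Lemma~\ref{lem:base} instead of lightness.

Any two members of $\G$ satisfy $|\Delta w-v_0\Delta u|\le2\sigma$. A flat pair has $|\theta-v_0|\ge\tau/2$, and hence $\eps|\Delta u|\le\sigma/4$. So no flat pair is fast, and $E(1/4,s')\lesssim L^9T\mu(\G)$. On the other hand, \eqref{eq:CS} applies to $\G$ with $W=O(\sigma/\rho)$ and $H=O(s')$. Therefore
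\[
\mu(\G)\lesssim L^9T\,s'\sigma/\rho .
\]
The fraction of the threads of a ribbon in $\G$ that belong to the ball is $O(\min\{1,\sigma/(\tau\delta)\})=O(\sigma/s')$. Thus the range contributes $O(L^9T)$ to the density.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ribbons}}

Let $T=C_1L^2$ for a large constant $C_1$. The hidden constants below do not depend on $C_1$.

We remove clusters from the family in stages $s=r,2r,4r,\ldots$, ending with the first value $s_{\max}\ge2$. In stage $s$, we look for $\eps\in[\rho,1]$ with $\eps\delta\le s$ and a ball of shape $(v_0,\eps)$ and radius $s$, such that the remaining ribbons with $|v-v_0|\le\eps$ and axis in the ball have total mass at least $Ts^2/\eps$. As long as such a ball exists, we remove these ribbons as a \emph{cluster} with \emph{parameter} $\eps$. By Lemma~\ref{lem:count}(b), a cluster has mass $O((\eps/\rho)\cdot s^2/\eps)$, so its parameter satisfies
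\begin{equation}\label{eq:wide}
\eps\gtrsim T\rho .
\end{equation}

Let $\F$ be the union of the clusters removed in one stage $s$, or else the set of ribbons that are never removed, in which case we put $s=s_{\max}$. These $O(L)$ subfamilies partition the family, so it suffices to prove that $\mu(\F)\lesssim L^{19}T$.

The family $\F$ is $(O(T),s)$-light. For radii $\sigma\le4\eps\delta$, this follows from Lemma~\ref{lem:base} and (B1). For larger $\sigma\le s$, there is an earlier stage $\sigma'\in(\sigma/4,\sigma/2]$, and $\sigma'>\eps\delta$. No cluster remained after that stage, so the bound follows from (B1) and (B3). By Lemma~\ref{lem:light}, we can now apply Lemma~\ref{lem:energy} with $\rho$ in place of $\eps$ and $D=O(L^{10}T)$. For $1/4\le Z\le2/5$, this gives
\begin{equation}\label{eq:main}
E(Z,s)\lesssim L^{19}T\mu(\F)+L^2E^\flat(Z+2\zeta,s).
\end{equation}
Here a pair is flat if $|\theta-v_i|\le8\rho$, and fast if $\rho|\Delta u|>s$. We claim that
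\begin{equation}\label{eq:claim}
E^\flat(Z+2\zeta,s)\lesssim\frac1T\,E(Z+3\zeta,s).
\end{equation}

If $s=s_{\max}$, there are no fast pairs. Otherwise $\F$ is a disjoint union of clusters. Fix a cluster $\C$ with parameter $\eps$, and a thread $\ell'$ of some $R_j\in\F$. Call a thread $\ell$ of $R_i\in\C$ \emph{active} if $(R_i,R_j)$ is flat and fast and the crossing time of $\ell$ and $\ell'$ has $|z^*|\le Z+2\zeta$.

Let $\ell$ be active, and let $\ell''$ be any thread of any $R_k\in\C$. By (B2) and (B3), we have $d_{v_i,\eps}(\ell,\ell'')\lesssim s$. By~\eqref{eq:wide} and fastness, the $x$-coordinates of $\ell$ and $\ell''$ differ by $O(s/\eps)=O(|u_j-u_i|/T)$ for all $|z|\le1$. For large $C_1$, this has three consequences.
\begin{enumerate}
\item The numbers $|u_j-u_k|$ and $|u_j-u_i|$ are within a factor $2$ of each other, and
\[
|(w_j-w_k)-v_i(u_j-u_k)|\lesssim\rho|u_j-u_i|+s\lesssim\rho|u_j-u_k| .
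\]
So if $\ell''$ is also active, then $|v_k-v_i|\lesssim\rho$. By Lemma~\ref{lem:count}(b), the active threads have total mass $O(s^2/\eps)=O(\mu(\C)/T)$.
\item The crossing time of $\ell''$ and $\ell'$ differs from $z^*$ by $O(s/(\eps|u_j-u_i|))=O(1/T)$, which is at most $\zeta$.
\item Between the two crossing times, the value of $y-v_ix$ on $\ell'$ relative to $\ell$ changes by $O(\rho s/\eps)=O(s)$, by flatness. Its value on $\ell''$ relative to $\ell$ is $O(s)$ throughout. So the gaps of $(\ell,\ell')$ and $(\ell'',\ell')$ differ by $O(s)$.
\end{enumerate}
Hence, for \emph{every} thread $\ell''$ of $\C$, the integrand of~\eqref{eq:pair} at $(\ell'',\ell')$ is at least a constant times its value at $(\ell,\ell')$, and the crossing time lies in $[-Z-3\zeta,Z+3\zeta]$. Since the active threads carry only a fraction $O(1/T)$ of the mass of $\C$, integrating over $\C$ and $\ell'$ and summing over the clusters proves~\eqref{eq:claim}.

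For large $C_1$, inequalities~\eqref{eq:main} and~\eqref{eq:claim} give
\[
E(Z,s)\le O(L^{19}T)\,\mu(\F)+\tfrac12E(Z+3\zeta,s).
\]
We apply this $\lceil2L\rceil$ times, starting from $Z=1/4$. The value of $Z$ stays below $2/5$. Each pair of ribbons contributes $O(\delta r)$ to the energy, and there are $O(r^{-2})$ ribbons, so the energy is always $O(r^{-2}\mu(\F))$. As $2^{-2L}\le r^2$, we conclude that
\[
E(1/4,s)\lesssim L^{19}T\mu(\F).
\]
By~\eqref{eq:CS} with $W,H=O(1)$, the left side is $\Omega(\mu(\F)^2)$. Thus $\mu(\F)\lesssim L^{19}T$, and the whole family has mass $O(L^{22})$. \qed

\section{Further questions}

The powers of $\log n$ in our upper bounds are surely far from optimal. Most of the loss comes from Theorem~\ref{thm:ribbons}, and it would be interesting to know how large $m\delta r$ can really be. For \vol, one may ask whether the ratio $O(n^{2/3})$ can be achieved without any logarithmic factor.

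Our algorithm for \bins\ needs the pieces to be smaller than the bins by a constant factor. Pieces that only just fit have little freedom to move, and we do not know the competitive ratio when they are allowed.

Finally, the grouping of pieces in Section~\ref{sec:bins} has a natural analogue in higher dimensions, but the proof of Theorem~\ref{thm:ribbons} is specific to $\R^3$. We leave open what online algorithms can achieve in dimension four and above.

\end{document}
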